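# A short proof of charge concentration and Γ-convergence for lattice and continuum skyrmion energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briani, Cicalese and Kreutz proved that the topological charge of an $\mathbb S^2$-valued field with bounded exchange and strong Zeeman energy concentrates on finitely many quantized atoms. They also computed the Γ-limit of the energy, on the triangular lattice and in the continuum. We deduce both compactness theorems and both lower bounds from one cutting lemma. On the lattice the lemma is proved by resetting all spins outside an open set to the background state, and it needs neither interpolation nor the continuum theory. The proof covers every bounded open set and every admissible lattice charge, including those of fields with antipodal neighbours.

## 1. The theorem

Let $\Omega\subset\mathbb R^2$ be a bounded open set, let $n=(0,0,1)$, and let $B_r$ be the open disc of radius $r$ about $0$. A field is *localized* if it equals $n$ outside a bounded set. We recall the two models of [BCK].

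### The lattice model

Let $\mathcal L$ be the triangular lattice of spacing 1. A *field* at scale $\varepsilon$ is a localized map $u:\varepsilon\mathcal L\to\mathbb S^2$. For a closed elementary triangle $T=[i,j,k]$ put
$$
H(u,T)=\tfrac12\big(|u_i-u_j|^2+|u_j-u_k|^2+|u_k-u_i|^2\big),
$$
$$
Z(u,T)=\tfrac12\big(|u_i-n|^2+|u_j-n|^2+|u_k-n|^2\big).
$$
The energy in a set $A$ is
$$
E_\varepsilon(u,A)=\sum_{T\subset A}\big(H(u,T)+Z(u,T)\big).
$$

An edge $[i,j]$ is *antipodal* if $u_i=-u_j$. Join two triangles when they share an antipodal edge. The union of a connected class of triangles is a *region*. Each region has finitely many triangles, and a triangle with no antipodal side is a region by itself.

For a region $R$, let $K_R\subset\mathbb R^3$ be the convex cone generated by the spins at its sites. Define a surface $S_R$ as follows.

- If $K_R$ is not a linear subspace, put $S_R=\mathbb S^2\cap K_R$.
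- Otherwise choose any unit vector $h\perp K_R$ and put $S_R=\mathbb S^2\cap(K_R+\mathbb R_+h)$.

Orient the triangles counterclockwise. The oriented boundary $\partial R$ contains no antipodal edge. Replacing each of its edges $(i,j)$ by the shortest arc from $u_i$ to $u_j$ gives a closed chain of arcs $\ell_R$. If $S_R$ has positive area, then $\ell_R=\sigma_R\,\partial S_R$ with $\sigma_R=\pm1$ (see Lemma 1). If $S_R$ has zero area, put $\sigma_R=0$. A *charge* of $u$ is any measure
$$
\mu=\sum_R c_R\,\delta_{x_R},\qquad c_R=\sigma_R\operatorname{area}(S_R),\quad x_R\in\operatorname{int}R .
$$
These are the admissible topological charges of [BCK, Definition 5.8].

### The continuum model

A *field* is a map $u\in H^1_{\rm loc}(\mathbb R^2;\mathbb S^2)$. Its energy and its unique *charge* are
$$
E_\varepsilon(u,A)=\int_A\Big(\frac12|\nabla u|^2+\frac{|u-n|^2}{\varepsilon^2}\Big)dx,
\qquad \mu=q(u)\,dx,\quad q(u)=u\cdot(\partial_1u\times\partial_2u).
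$$

### Statement

In either model, for a Radon measure $\mu$ on $\Omega$ and for $d\in\mathbb Z$, define
$$
\mathscr E_\varepsilon(\mu)=\inf\{E_\varepsilon(u,\Omega):\ u=n\text{ outside }\Omega,\ u\text{ has a charge equal to }\mu\text{ in }\Omega\},
$$
$$
\psi(d)=\inf\{E_1(w,\mathbb R^2):\ w\text{ is localized and has a charge }\zeta\text{ with }\zeta(\mathbb R^2)=4\pi d\},\tag{1}
$$
where $\inf\emptyset=+\infty$. The dilation $x\mapsto\varepsilon x$ takes fields at scale 1 to fields at scale $\varepsilon$, preserves energy, and takes charges to charges. So the scale 1 in (1) may be replaced by any $\varepsilon$.

Let $\mathcal A$ be the set of finite, possibly empty, sums $4\pi\sum_l d_l\delta_{x_l}$ with distinct $x_l\in\Omega$ and $d_l\in\mathbb Z\setminus\{0\}$. Weak\* convergence is tested against $C_c(\Omega)$. Section 6 treats $C_0(\Omega)$.

**Theorem** ([BCK, Theorems 3.1–3.4]). *The following hold in both models.*

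**(a)** *Let $\varepsilon\to0$ along a sequence, let $\sup E_\varepsilon(u_\varepsilon,\Omega)<\infty$, and let $\mu_\varepsilon$ be any charge of $u_\varepsilon$. Then a subsequence of $(\mu_\varepsilon)$ converges weakly\* in $\Omega$ to an element of $\mathcal A$.*

**(b)** *With respect to weak\* convergence, $\mathscr E_\varepsilon$ Γ-converges to*
$$
\mathscr E(\mu)=\begin{cases}\sum_l\psi(d_l)&\text{if }\mu=4\pi\sum_l d_l\delta_{x_l}\in\mathcal A,\\ +\infty&\text{otherwise.}\end{cases}
$$

**(c)** *In the continuum, $\psi(d)=4\pi|d|$, so $\mathscr E(\mu)=|\mu|(\Omega)$ on $\mathcal A$. On the lattice, $\psi(d)$ is finite and is given by the cell formula*
$$
\psi(d)=\lim_{\varepsilon\to0}\inf\{E_\varepsilon(w,B_1):\ w=n\text{ outside }B_{1-3\varepsilon},\ \zeta(B_1)=4\pi d\text{ for some charge }\zeta\text{ of }w\}.\tag{2}
$$

### Previous work and what is new

For non-exceptional spin fields the lattice charge is due to Berg and Lüscher [BL]. Its extension to all spin fields, and the theorem above, are due to Briani, Cicalese and Kreutz [BCK]. The continuum case of (a) also follows from the classical description of weak limits of Jacobians; see Lions [Li] and Brezis, Coron and Lieb [BCL, Appendix E]. Muratov, Simon and Slastikov [MSS, Theorem 2.5] proved concentration for minimizers of a related continuum energy.

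The only proof of the lattice theorem known to me is that of [BCK]. It has three stages.

1. Continuum compactness is proved by blow-up, a ball construction, a relative diameter–perimeter inequality and harmonic extension.
2. Lattice compactness is reduced to it by a sphere-valued interpolation on a refined lattice. This requires control of the image, multiplicity, orientation and energy of the interpolation, and a flat-norm estimate.
3. The lower bound uses a smooth cut-off. Compactness and interpolation are applied again to identify the charge of the modified field.

The contribution here is a proof that dispenses with this chain. The key estimate, Lemma 3, says that *the charge in an open set differs from the total charge of a localized field by at most a constant times the energy within distance $\varepsilon$ of the boundary of that set*. It holds at fixed $\varepsilon$ and assumes nothing about where the charge concentrates. It therefore gives compactness and the lower bound together. The lattice parts of the proof use only Stokes' theorem on the sphere and basic measure theory, and can be read on their own.

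No result of [BCK] is assumed, but some ideas are borrowed. The path-or-cycle observation in Lemma 1 is from [BCK]. Cutting where the limit energy measure vanishes is a standard device, also used there. In the continuum we use the averaged projection of Hardt, Kinderlehrer and Lin [HKL], the smoothing argument of Schoen and Uhlenbeck [SU], and truncated Belavin–Polyakov profiles [BP, Me]. The arguments for all of these are included.

## 2. Basic properties of the charge

We first check that the lattice charge is well defined. Two chains of arcs are identified if every smooth 1-form has the same integral over both.

**Lemma 1.** *Each $S_R$ is well defined and lies in a closed hemisphere. If its area is zero, then $\ell_R=0$. Otherwise $\ell_R=\pm\partial S_R$.*

*Proof.* Suppose first that $R$ has no antipodal edge, so it is a single triangle. If its three spins are linearly independent, $S_R$ is the geodesic triangle they span and the claim is clear. Otherwise they lie on a great circle. Since no two are antipodal, there are two cases.

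- They lie in an open half of the circle. Then $S_R$ is an arc or a point, and $\ell_R=0$ because the loop retraces itself.
- They divide the circle into three arcs shorter than $\pi$. Then $\ell_R$ runs once round the circle, and $S_R$ is one of the two hemispheres it bounds.

Now suppose that $R$ has an antipodal edge, with spins $\pm p$. Two antipodal sides of a triangle share a vertex, so by connectedness all antipodal edges of $R$ carry the pair $\pm p$. Every triangle of $R$ thus has spins $p,-p,a$ for some $a$. We compute $\ell_R$ by summing over the non-antipodal sides of these triangles.

- If $a=\pm p$, the triangle has two antipodal sides, and its third side contributes nothing.
- If $a\ne\pm p$, it has one antipodal side. The other two contribute $\pm\gamma_a$, where $\gamma_a$ is the meridian from $p$ to $-p$ through $a$.

The triangles of $R$ form a finite connected graph with all degrees 1 or 2, which is a cycle or a path. For a cycle, $\ell_R=0$ and $S_R$ is a meridian. For a path, let $a,b$ be the third spins of the two end triangles. Since $\ell_R$ is closed, $\ell_R=\pm(\gamma_a-\gamma_b)$. Also $K_R=\mathbb Rp+\mathbb R_+a+\mathbb R_+b$. Hence $S_R$ is the meridian $\gamma_a$ if the two meridians coincide, a hemisphere bounded by them if they are opposite, and the smaller lune between them otherwise. ∎

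**Lemma 2.**

**(i)** *On the lattice, $|c_R|\le2\pi E_\varepsilon(u,R)$ for every region. In the continuum, $|q(u)|\le\frac12|\nabla u|^2$.*

**(ii)** *In both models, every charge $\mu$ of a localized field $u$ satisfies $\mu(\mathbb R^2)\in4\pi\mathbb Z$.*

*Proof on the lattice.* (i) Let $\rho=\max_{i\in R}|u_i-n|$, so that $\rho^2\le2E_\varepsilon(u,R)$. If $\rho<\sqrt2$, the cap $\{p\in\mathbb S^2:|p-n|\le\rho\}$ is convex and lies in the open northern hemisphere. It therefore contains $S_R$, and its area is $\pi\rho^2$. If $\rho\ge\sqrt2$, then $\operatorname{area}(S_R)\le2\pi\le\pi\rho^2$.

(ii) Consider the integer-valued function $m=\sum_R\sigma_R\mathbf 1_{S_R}$ on $\mathbb S^2$. Only finitely many terms are nonzero. Every boundary edge of a region occurs with the opposite orientation in the adjacent region, so $\sum_R\ell_R=0$. By Lemma 1 and Stokes' theorem,
$$
\int_{\mathbb S^2}m\,d\alpha=\sum_R\int_{\ell_R}\alpha=0\qquad\text{for every smooth 1-form }\alpha .
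$$
Thus $m$ has zero distributional gradient and equals one integer $d$ almost everywhere. Therefore $\mu(\mathbb R^2)=\int_{\mathbb S^2}m=4\pi d$. ∎

*Proof in the continuum.* Part (i) follows from $|q(u)|\le|\partial_1u|\,|\partial_2u|$. For smooth $u$, part (ii) is the integral formula for the Brouwer degree. In general, let $u_s$ be the mollification of $u$ at scale $s$. Poincaré's inequality gives
$$
\operatorname{dist}(u_s(x),\mathbb S^2)^2\le C\int_{x+B_s}|\nabla u|^2\longrightarrow0\qquad\text{uniformly in }x\text{ as }s\to0 .
$$
So the maps $u_s/|u_s|$ are smooth and localized, and they converge to $u$ in $H^1_{\rm loc}$. Their total charges converge to that of $u$. ∎

## 3. The function ψ and the upper bound

If a lattice field at scale 1 equals $n$ outside $B_L$, then every triangle not contained in $B_{L+3}$ has all its spins equal to $n$. Such a triangle is a region by itself and carries no energy or charge. We call this fact *locality*.

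**Proof of (c) on the lattice.** By dilation and locality, the infimum in (2) is the infimum in (1) restricted to fields equal to $n$ outside $B_{1/\varepsilon-3}$. As $\varepsilon\downarrow0$ these classes increase and exhaust the localized fields. This proves (2).

For finiteness, put three equatorial spins at mutual angles $2\pi/3$ on one triangle, and $n$ elsewhere. Choose the southern hemisphere as the surface of that triangle. All other surfaces lie in the closed northern hemisphere, so the constant $m$ in the proof of Lemma 2 is $\pm1$. Exchanging two of the three spins reverses the sign. Taking $|d|$ distant copies shows that $\psi(d)<\infty$. ∎

**Proof of (c) in the continuum.** Lemma 2(i) gives $\psi(d)\ge4\pi|d|$. Clearly $\psi(0)=0$, and by reflection it remains to treat $d>0$. Identify $\mathbb R^2$ with $\mathbb C$, take $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$, and put
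$$
w_t(z)=\Phi\big(t\chi(z)z^{-d}\big),\qquad \Phi(z)=\frac{(2z,\,1-|z|^2)}{1+|z|^2},\qquad\Phi(\infty)=-n .
$$
On $B_1$ the map $w_t$ is holomorphic and covers $d$ times a cap of area $4\pi/(1+t^2)$. Hence
$$
\frac12\int_{B_1}|\nabla w_t|^2=\int_{B_1}q(w_t)=\frac{4\pi d}{1+t^2}.
$$
As $t\downarrow0$, we have $|\nabla w_t|=O(t)$ on $B_2\setminus B_1$, and $\int|w_t-n|^2\to0$ by dominated convergence. So the energy and the total charge of $w_t$ both tend to $4\pi d$. By Lemma 2(ii), the total charge equals $4\pi d$ for small $t$. ∎

**The upper bound in (b), for both models.** Let $\mu=4\pi\sum_l d_l\delta_{x_l}\in\mathcal A$. For each $k\ge1$ choose competitors $w_{l,k}$ for $\psi(d_l)$ in (1), with energy at most $\psi(d_l)+1/k$. Choose $L_k$ so that they all equal $n$ outside $B_{L_k}$. Let $k=k(\varepsilon)\to\infty$ so slowly that $\varepsilon L_k\to0$, and pick $x_l^\varepsilon\in\varepsilon\mathcal L$ within distance $\varepsilon$ of $x_l$.

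For small $\varepsilon$ the discs $D_l=x_l^\varepsilon+B_{\varepsilon(L_k+3)}$ are disjoint and lie in $\Omega$. Set
$$
u_\varepsilon(x)=w_{l,k}\big((x-x_l^\varepsilon)/\varepsilon\big)\ \text{ on }D_l,\qquad u_\varepsilon=n\ \text{ elsewhere}.
$$
By locality, the transported charges add up to a charge $\mu_\varepsilon$ of $u_\varepsilon$. It is carried by the shrinking discs $D_l$ and satisfies $\mu_\varepsilon(D_l)=4\pi d_l$. Its total variation is bounded, by Lemma 2(i). Thus $\int\varphi\,d\mu_\varepsilon\to\int\varphi\,d\mu$ for every continuous $\varphi$ on $\Omega$, and
$$
\mathscr E_\varepsilon(\mu_\varepsilon)\le\sum_l\big(\psi(d_l)+1/k\big)\longrightarrow\mathscr E(\mu).\qquad∎
$$

## 4. The cutting lemma

The *energy measure* $\lambda$ of a field $u$ is a measure on $\Omega$. On the lattice it puts mass $E_\varepsilon(u,T)$ at the barycentre of each triangle $T\subset\Omega$. In the continuum it is $\lambda(A)=E_\varepsilon(u,A)$. In both cases $\lambda(\Omega)=E_\varepsilon(u,\Omega)$.

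For a nonempty open set $U\Subset\Omega$ write
$$
N_\varepsilon(U)=\{x:\operatorname{dist}(x,\partial U)\le\varepsilon\}.
$$
In this section $C$ denotes universal constants.

**Lemma 3.** *In either model, let $u$ be a field at scale $\varepsilon$, with a charge $\mu$ and energy measure $\lambda$. Suppose that $N=N_\varepsilon(U)\subset\Omega$ and $\eta:=\lambda(N)<1$. Then there is $d\in\mathbb Z$ such that*
$$
|\mu(U)-4\pi d|\le C\eta,\qquad \psi(d)\le\lambda(U)+C\eta.\tag{3}
$$
*Moreover, $|\mu|(U)\le2\pi\lambda(\Omega)$.*

*Proof on the lattice.* Define
$$
w_i=u_i\ \text{ if }i\in U,\qquad w_i=n\ \text{ if }i\notin U.
$$
Each triangle is *inner* (contained in $U$), *crossing* (meeting $\partial U$), or *outer* (disjoint from $\overline U$). Crossing triangles lie in $N$, so their total $u$-energy is at most $\eta$.

For three vectors one has $\sum_{r<s}|a_r-a_s|^2\le3\sum_r|a_r|^2$. Thus $H\le3Z$, and
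$$
E_\varepsilon(w,T)\le4Z(w,T)\le4Z(u,T)\le4E_\varepsilon(u,T).
$$
The total $w$-energy of the crossing triangles is therefore at most $4\eta$.

At a vertex of a crossing triangle, $|u_i-n|^2\le2\eta<2$. So both $u_i$ and $w_i$ lie in the open northern hemisphere. It follows that a crossing triangle has no antipodal side and is a region by itself, for both $u$ and $w$. Inner and outer triangles do not touch, so every other region is wholly inner or wholly outer.

On inner triangles $w=u$, so the two fields have the same inner regions. Choose a charge $\zeta$ of $w$ with the same atoms as $\mu$ in these regions. On outer triangles $w=n$, so it has no energy or charge there. By Lemma 2(ii), $\zeta(\mathbb R^2)=4\pi d$ for some $d\in\mathbb Z$.

Only crossing triangles contribute to $\mu(U)-\zeta(\mathbb R^2)$. Lemma 2(i) gives
$$
|\mu(U)-4\pi d|\le2\pi(\eta+4\eta).
$$
The field $w$ is a competitor for $\psi(d)$, so
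$$
\psi(d)\le E_\varepsilon(w,\mathbb R^2)\le\lambda(U)+4\eta .
$$
Finally, every region of $u$ that meets $U$ is inner or crossing, and so lies in $\Omega$. Summing Lemma 2(i) over these regions gives $|\mu|(U)\le2\pi\lambda(\Omega)$. ∎

*Proof in the continuum.* Put
$$
\chi=\max\{0,\,1-\operatorname{dist}(\cdot,U)/\varepsilon\},\qquad v=n+\chi\,(u-n).
$$
Then $v=u$ on $U$, $v=n$ outside $U\cup N$, and
$$
\int_N|\nabla v|^2\le2\int_N\Big(|\nabla u|^2+\frac{|u-n|^2}{\varepsilon^2}\Big)\le4\eta .
$$
We project $v$ to the sphere from a well-chosen point, as in [HKL]. The integral of $|z-a|^{-2}$ over $\{a\in\mathbb R^3:|a|<\frac12\}$ is bounded uniformly in $z\in\mathbb R^3$. By Fubini's theorem there is an $a$ with $|a|<\frac12$ such that $v\ne a$ almost everywhere and
$$
\int_N\frac{|\nabla v|^2}{|v-a|^2}\le C\eta .
$$
Outside $N$ we have $|v|=1$, so $|v-a|\ge\frac12$. Hence $g=|\nabla v|/|v-a|$ belongs to $L^2(\mathbb R^2)$. The maps $(v-a)/\sqrt{|v-a|^2+s}$ have gradients bounded by $g$. Letting $s\downarrow0$ shows that $\theta=(v-a)/|v-a|$ lies in $H^1_{\rm loc}$, with $|\nabla\theta|\le g$.

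Let $w$ be the point where the ray from $a$ in direction $\theta$ meets $\mathbb S^2$:
$$
w=a+\Big(\sqrt{(a\cdot\theta)^2+1-|a|^2}-a\cdot\theta\Big)\theta .
$$
Then $|\nabla w|\le Cg$, and $w=v$ wherever $|v|=1$. So $w$ is a localized field, equal to $u$ on $U$ and to $n$ outside $U\cup N$. By Lemma 2(ii) its total charge is $4\pi d$ for some $d\in\mathbb Z$, and
$$
|\mu(U)-4\pi d|\le\int_N|q(w)|\le C\eta .
$$
Lemma 2(i) gives $|\mu|(U)\le\lambda(U)$. Therefore, by (c), $\psi(d)=4\pi|d|\le\lambda(U)+C\eta$. ∎

## 5. Compactness and the lower bound

This section applies to both models. We use weak\* compactness of locally bounded sequences of measures and two standard facts [AFP, §1.4].

- Under weak\* convergence of positive measures, mass is upper semicontinuous on compact sets and lower semicontinuous on open sets.
- If $\mu_\varepsilon\overset*\rightharpoonup\mu$ and $|\mu_\varepsilon|\overset*\rightharpoonup\tau$, then $|\mu|\le\tau$, and $\mu_\varepsilon(U)\to\mu(U)$ for every open $U\Subset\Omega$ with $\tau(\partial U)=0$.

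Let $u_\varepsilon$ and $\mu_\varepsilon$ be as in (a), with energy measures satisfying $\lambda_\varepsilon(\Omega)\le M$. Pass to a subsequence with $\lambda_\varepsilon\overset*\rightharpoonup\nu$.

**Step 1: a limit exists.** Let $U\Subset\Omega$ be open with $\nu(\partial U)=0$. For every small $s>0$ we have $\limsup_\varepsilon\lambda_\varepsilon(N_\varepsilon(U))\le\nu(N_s(U))$. Letting $s\downarrow0$ gives
$$
\lambda_\varepsilon(N_\varepsilon(U))\longrightarrow0.\tag{4}
$$
In particular, Lemma 3 applies to $U$ for all small $\varepsilon$.

For a nonempty compact $K\subset\Omega$, the sets $K_r=\{x:\operatorname{dist}(x,K)<r\}$ have pairwise disjoint boundaries. So any finite measure vanishes on $\partial K_r$ for all but countably many $r$. Taking $U=K_r$ for a suitable small $r$, we obtain $\limsup|\mu_\varepsilon|(K)\le2\pi M$. Along a further subsequence, therefore,
$$
\mu_\varepsilon\overset*\rightharpoonup\mu,\qquad|\mu_\varepsilon|\overset*\rightharpoonup\tau,\qquad|\mu|(\Omega)\le\tau(\Omega)\le2\pi M .
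$$

**Step 2: the cutting lemma in the limit.** Call a nonempty open set $U\Subset\Omega$ *good* if $(\nu+\tau)(\partial U)=0$. For such a set, $\mu_\varepsilon(U)\to\mu(U)$ and $\lambda_\varepsilon(U)\to\nu(U)$. By (3) and (4), the integers $d_\varepsilon$ of Lemma 3 converge to $\mu(U)/4\pi$. They are thus eventually constant, and (3) yields
$$
\mu(U)\in4\pi\mathbb Z,\qquad\psi\big(\mu(U)/4\pi\big)\le\nu(U)\qquad\text{for every good }U.\tag{5}
$$

**Step 3: the limit is atomic.** Letting $r\downarrow0$ through good sets $K_r$ gives $\mu(K)\in4\pi\mathbb Z$ for every compact $K\subset\Omega$. By inner regularity, the same holds for every Borel set. In particular each atom has weight in $4\pi\mathbb Z\setminus\{0\}$, so there are finitely many atoms.

Any other point has a neighbourhood $V$ with $|\mu|(V)<4\pi$. Every Borel subset of $V$ then has $\mu$-measure zero. So $\mu$ vanishes off its atoms, and $\mu=4\pi\sum_l d_l\delta_{x_l}\in\mathcal A$. This proves (a).

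**Step 4: the lower bound.** Choose disjoint good discs $U_l$ centred at the points $x_l$. By (5),
$$
\sum_l\psi(d_l)\le\sum_l\nu(U_l)\le\nu(\Omega)\le\liminf E_\varepsilon(u_\varepsilon,\Omega).\tag{6}
$$
Now let $\mu_\varepsilon\overset*\rightharpoonup\mu$ be any sequence with $\liminf\mathscr E_\varepsilon(\mu_\varepsilon)<\infty$. Pass to a subsequence attaining the lower limit. Choose fields $u_\varepsilon$ with charges equal to $\mu_\varepsilon$ in $\Omega$ and with $E_\varepsilon(u_\varepsilon,\Omega)\le\mathscr E_\varepsilon(\mu_\varepsilon)+\varepsilon$. Steps 1–3 and (6) give $\mu\in\mathcal A$ and $\mathscr E(\mu)\le\liminf\mathscr E_\varepsilon(\mu_\varepsilon)$.

Together with Section 3, this proves the theorem. ∎

## 6. Two complements

### Test functions in $C_0(\Omega)$

Part (b) is unchanged if convergence is tested against $C_0(\Omega)$. The lower bound was proved under a weaker hypothesis, and the recovery sequences converge against all continuous functions.

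Part (a) extends to $C_0(\Omega)$ whenever $|\mu_\varepsilon|(\Omega)$ is bounded. This always holds in the continuum. On the lattice it holds if every site with $u_i\neq n$ is a vertex of a triangle contained in $\Omega$, because then
$$
E_\varepsilon(u,\mathbb R^2)\le12\sum_i|u_i-n|^2\le24E_\varepsilon(u,\Omega)
$$
and Lemma 2(i) applies. This covers fields equal to $n$ on all triangles not contained in $\Omega$. For small $\varepsilon$ it also covers all fields equal to $n$ outside a $C^1$ domain $\Omega$.

Some such condition is needed. Take disjoint squares $Q_k$ in a bounded set. Well inside $Q_k$, choose $k$ disjoint triangles of $\varepsilon_k\mathcal L$. Let $\Omega$ be the union, over all $k$, of the discs of radius $\varepsilon_k/10$ about their vertices. At scale $\varepsilon_k$, put the three equatorial spins of Section 3 on each of the $k$ triangles, put $n$ elsewhere, and place the atoms in $\Omega$. The energy in $\Omega$ is zero, but the charge has total variation at least $2\pi k$. By the uniform boundedness principle, no subsequence converges against $C_0(\Omega)$.

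### The Dzyaloshinskii–Moriya term

As noted in [BCK, §3.1], parts (a) and (b) persist, with the same limit, when a Dzyaloshinskii–Moriya term $P_\varepsilon$ is added to $E=E_\varepsilon(u,\Omega)$. It suffices to show that $|P_\varepsilon|\le\frac12E+C$ for all fields, and that $|P_\varepsilon|\le o(1)(1+E)$ uniformly over fields equal to $n$ outside $\Omega$.

In the continuum, $P_\varepsilon=\kappa\int_\Omega u\cdot\operatorname{curl}u$ with $\kappa$ fixed, so $|P_\varepsilon|\le C\sqrt E$. If $u=n$ outside $\Omega$, then $\int n\cdot\operatorname{curl}u=0$. Hence $|P_\varepsilon|\le C\|u-n\|_2\|\nabla u\|_2\le C\varepsilon E$.

On the lattice,
$$
P_\varepsilon=\frac\varepsilon2\sum_{T\subset\Omega}\ \sum_{(i,j)\in\partial T}D\Big(\frac{i-j}\varepsilon\Big)\cdot(u_i\times u_j),
$$
where $D$ is a fixed $\mathbb R^3$-valued function on the six lattice directions. With $a_i=u_i-n$ we have $u_i\times u_j=a_i\times a_j+(a_i-a_j)\times n$. The quadratic terms contribute at most $C\varepsilon E$. The linear terms cancel at each site whose six triangles lie in $\Omega$.

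The remaining sites in the sum are vertices of triangles contained in $\Omega_\varepsilon=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\le2\varepsilon\}$, so there are at most $C|\Omega_\varepsilon|/\varepsilon^2$ of them. The Cauchy–Schwarz inequality gives
$$
|P_\varepsilon|\le C\varepsilon E+C|\Omega_\varepsilon|^{1/2}\sqrt E .
$$
Since $|\Omega_\varepsilon|\to0$, both required bounds hold for small $\varepsilon$.
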